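\documentclass[11pt]{article}

\usepackage{microtype,enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\K{\mathbb{K}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\softO{\tilde{O}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\rem}{\mathbin{\mathrm{rem}}}
\newcommand{\quo}{\mathbin{\mathrm{quo}}}

\title{Lifting bivariate Gr\"obner bases by squaring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Schost and St-Pierre on the bit
complexity of computing the lexicographic Gr\"obner basis of a
zero-dimensional ideal in $\Q[x,y]$. It rests on one remark: if a
polynomial agrees with an element of the ideal modulo $p^k$, its square
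belongs to the ideal modulo $p^{2k}$. Division by logarithmically many
such squares turns a lifting step into linear algebra, in a size softly
linear in the degree of the ideal. This replaces Newton iteration on a
Gr\"obner cell, and removes one term from the complexity bound.
\end{abstract}

\section{Introduction}

Polynomial systems in two variables are a basic testing ground for
modular algorithms. When such a system has integer coefficients and
finitely many solutions, its lexicographic Gr\"obner basis records both
the solutions and their local structure. This paper is about the number
of bit operations needed to find that basis, by computing it modulo a
prime $p$ and lifting it modulo powers of $p$.

For systems with simple roots, Newton iteration does the lifting, as
Trinks showed~\cite{Trinks84}. Winkler~\cite{Winkler88},
Pauer~\cite{Pauer92} and Arnold~\cite{Arnold03} dealt with arbitrary
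ideals, gaining one $p$-adic digit per step. In two variables, the fast
algorithms of~\cite{LMS13,MeSc16} find the solutions but not their local
structure. Over a field, algorithms for bivariate lexicographic bases
go back to Lazard~\cite{Lazard85}; see~\cite{Dahan22,BNP26} for recent
ones.

Schost and St-Pierre~\cite{ScSt} gave a complete $p$-adic algorithm that
allows multiple roots, and later extended it to other base
rings~\cite{ScStExt}. Their lifting step is the subject of a separate
paper~\cite{ScStNewton}. It uses Conca and Valla's parametrization of
Gr\"obner cells~\cite{CoVa08}, conversions to and from these parameters,
a fast normal form algorithm, and a proof that a certain Jacobian matrix
has full rank. Their control of bad primes goes through detaching bases
and height bounds for Hermite forms. We reprove their main theorem
without any of these tools.

Below, Gr\"obner bases are reduced and taken for the lexicographic order
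with $x\prec y$. The \emph{height} of a nonzero integer $u$ is
$\log|u|$, and $\omega\in(2,3]$ is a feasible exponent for matrix
multiplication. We take the degree and height bounds $d,h$ to be at
least $2$.

\begin{theorem}\label{thm:main}
  Let $\cF=(f_1,\dots,f_t)$ be polynomials in $\Z[x,y]$ of degree at
  most $d$ and height at most $h$, with finitely many common zeros in
  $\C^2$. Let $\cG$ be the Gr\"obner basis of the ideal $I$ they
  generate in $\Q[x,y]$, let $\delta=\dim_\Q\Q[x,y]/I$, and let $b$ be
  the largest height of a numerator or denominator in $\cG$.

  For fixed $t$ and $P>0$, there is an algorithm which, with probability
  at least $1-1/2^P$, returns $\cG$ after a number of bit operations
  softly linear in
  \[
    d^2h+(d^{\omega+1}+\delta^\omega)\log(h)
    +(d^2\delta+d\delta^2)(b+\log(h)).
  \]
\end{theorem}

The bound in~\cite[Theorem~1]{ScSt} is this one plus
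$s^2\delta^2(b+\log(h))$, with $s=|\cG|$, so Theorem~\ref{thm:main}
implies it. The last section also recovers the version in which $t$ and
$P$ vary. We do not consider the second theorem of~\cite{ScSt}, on the
primary component at the origin.

The new part is the lifting step. Suppose $\cG$ is known modulo $p^k$.
The squares of its approximate elements lie in the ideal modulo
$p^{2k}$, so we may divide by them without leaving the ideal. Dividing
random combinations of the $f_j$'s in this way yields elements of the
ideal, correct modulo $p^{2k}$, that involve only $\softO(\delta)$
monomials. Linear algebra then extracts $\cG \bmod p^{2k}$ from them.

The outer frame is that of~\cite{ScSt}: a Hermite form and a change of
order give the starting point, and a second prime decides when to stop.
The proof is self-contained apart from textbook facts, a general
algorithm for Hermite forms, and Hermann's degree bound, which are
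stated where they are used.

\medskip\noindent{\bf Outlook.} Section~\ref{sec:field} computes the
basis over a field. Section~\ref{sec:primes} bounds its height and the
bad primes by Cramer's rule. Section~\ref{sec:lift} contains the lifting
step, and Section~\ref{sec:main} assembles the algorithm.

\medskip\noindent{\bf Conventions.} The notation $\softO$ hides
polylogarithmic factors. For a ring $R$ and a set of monomials $E$, we
write $R[x,y]_E$ for the $R$-span of $E$. If $a\in R[x]$ is monic, $v\quo a$
and $v\rem a$ are taken coefficientwise in $y$. If moreover $g$ is monic
in $y$, then $v\rem(a,g)$ is the unique polynomial congruent to $v$
modulo $\langle a,g\rangle$ with $x$-degree less than $\deg(a)$ and
$y$-degree less than $\deg_y(g)$. On operands of degree $O(m)$ in $x$
and $O(n)$ in $y$, these operations and multiplication take $\softO(mn)$
operations in $R$. Arithmetic and rational reconstruction modulo an
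integer take softly linear time. See~\cite{GaGe13} for all this.

\section{Using Hermite normal forms}\label{sec:field}

In this section, $\K$ is a field and $f_1,\dots,f_t\in\K[x,y]$ have
degree at most $d$ and finitely many common zeros over $\overline\K$.
They generate an ideal $I$, and $\delta=\dim_\K\K[x,y]/I$ is at most
$d^2$ by B\'ezout's theorem.

\subsection{The shape of the basis}

Write the Gr\"obner basis of $I$ as $\cG=(g_1,\dots,g_s)$, with leading
monomials $\mu_i=x^{m_i}y^{n_i}$, where
\[
  0=m_1<\dots<m_s,\qquad n_1>\dots>n_s=0.
\]
Let $E$ be the set of the $\delta$ \emph{standard} monomials, those
divisible by no $\mu_i$. All proper divisors of a monomial in
$E\cup\{\mu_1,\dots,\mu_s\}$ are standard, so such a monomial belongs to
\[
  H=\{x^\alpha y^\beta : (\alpha+1)(\beta+1)\le\delta+1\}.
\]
This set has $\softO(\delta)$ elements, all of degree at most $\delta$.
The first claim below is part of Lazard's structure
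theorem~\cite{Lazard85}; we include its proof.

\begin{lemma}\label{lem:shape}
  Suppose $\delta\ge1$, and let $c_i\in\K[x]$ be the coefficient of
  $y^{n_i}$ in $g_i$. Then $c_i$ divides $g_i$. Moreover $n_1\le d$, and
  $m_in_{i-1}\le\delta$ for $i\ge2$. In particular, $s\le d+1$ and
  $m_s\le\delta$.
\end{lemma}
\begin{proof}
  Let $I_{\le\beta}$ be the set of elements of $I$ of $y$-degree at most
  $\beta$. Their coefficients of $y^\beta$ form a nonzero ideal of
  $\K[x]$. Let $a_\beta$ be its monic generator, attained by
  $A_\beta\in I_{\le\beta}$; then $a_\beta$ divides $a_{\beta-1}$, and
  $a_{n_i}=c_i$. We show by induction that $a_\beta$ divides every
  element of $I_{\le\beta}$, the case $\beta=0$ being clear. Both
  $A_{\beta-1}$ and $(a_{\beta-1}/a_\beta)A_\beta-yA_{\beta-1}$ lie in
  $I_{\le\beta-1}$, so they are multiples of $a_{\beta-1}$. Hence
  $a_\beta$ divides $A_\beta$, and we conclude since
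  $I_{\le\beta}=\K[x]A_\beta+I_{\le\beta-1}$.

  Thus $c_i$ divides $g_i$, and a root $\xi\in\overline\K$ of $c_2$
  cancels $g_2,\dots,g_s$. All $f_j(\xi,y)$ are then multiples of
  $g_1(\xi,y)$, which has degree $n_1$. They are not all zero, so
  $n_1\le d$. Finally, the monomials $x^\alpha y^\beta$ with
  $\alpha<m_i$ and $\beta<n_{i-1}$ are standard.
\end{proof}

\subsection{Computing the basis over a field}

We use the following result: given $n\ge r$ vectors of degree at most
$d$ that generate a submodule of $\K[u]^r$ of rank $r$, its basis in
Hermite form can be computed in $\softO(n^\omega d)$ operations in $\K$.
(The algorithm of~\cite{ZhLa13} finds a basis of degree at most $d$, and
that of~\cite[Theorem~1.2]{LaNeZh17} puts it in Hermite form.)

The Hermite form in the next proof is the one used by
Lazard~\cite{Lazard85} for $t=2$ and in~\cite{ScSt} for all $t$. It is
followed by the FGLM method~\cite{FGLM93}, accelerated by
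Keller-Gehrig's doubling~\cite{KeGe85} as in~\cite{NeSc20}.

\begin{proposition}\label{prop:field}
  If $|\K|>d$, one can compute $\cG$ in
  $\softO(t^\omega d^{\omega+1}+\delta^\omega)$ operations in $\K$.
\end{proposition}
\begin{proof}
  If all $f_j$ are constant, $\cG=(1)$. Otherwise $t\ge 2$, and after
  reordering and decreasing $d$ we may assume $\deg(f_1)=d\ge1$. Trying
  $d+1$ values, we find $\lambda\in\K$ such that the form of degree $d$
  of $f_1$ does not vanish at $(-\lambda,1)$. Set $u=x+\lambda y$ and
  rewrite the $f_j$'s in $\K[u,y]$, in $O(td^3)$ operations. Now $f_1$
  has $y$-degree $d$ and a constant leading coefficient in $y$.

  The $\K[u]$-module $M=\{f\in I:\deg_y(f)<2d\}$ is generated by the
  $y^\beta f_j$ with $\beta<d$. Indeed, write $f\in M$ as
  $\sum_j w_jf_j$. Dividing $w_2,\dots,w_t$ by $f_1$, we may assume that
  they have $y$-degree less than $d$; then $\deg_y(w_1f_1)<2d$, so the
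  same holds for $w_1$. Since $I\cap\K[u]\ne0$, the module $M$ has rank
  $2d$, and we get its Hermite basis $A_0,\dots,A_{2d-1}$ in
  $\softO(t^\omega d^{\omega+1})$ operations. By definition, $A_\beta$
  has $y$-degree $\beta$, its coefficient of $y^\beta$ is monic of some
  degree $\ell_\beta$, and the coefficient of $y^\beta$ in any other
  $A_{\beta'}$ has degree less than $\ell_\beta$. The multiples of $f_1$
  show that $\ell_\beta=0$ for $\beta\ge d$.

  Every class modulo $I$ has a representative of $y$-degree less than
  $d$, so the monomials $u^\alpha y^\beta$ with $\alpha<\ell_\beta$ form
  a basis of $\K[x,y]/I$. This gives $\delta$; if $\delta=0$ we return
  $(1)$. Write $[f]$ for the coordinates of $f$ in this basis. As
  $A_\beta$ displays $[u^{\ell_\beta}y^\beta]$, we can read off the
  matrix $U$ of multiplication by $u$, and the vectors $[y^\beta]$ for
  $\beta\le d$. The matrix $Y$ of multiplication by $y$ has columns
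  $U^\alpha[y^{\beta+1}]$, for $\alpha<\ell_\beta$, and that of $x$ is
  $X=U-\lambda Y$.

  A family of $\softO(\delta)$ vectors formed of sequences
  $v,Uv,U^2v,\dots$ costs $\softO(\delta^\omega)$ operations: in round
  $j=0,1,\dots$, one multiplication by $U^{2^j}$ doubles the known part
  of all unfinished sequences. This gives $Y$. The same method, applied
  to $Y$ and then to $X$, gives $[x^\alpha y^\beta]=X^\alpha Y^\beta[1]$
  for all monomials in $H$. Arrange these vectors as columns, by
  increasing monomials, and compute the reduced row echelon form, again
  in $\softO(\delta^\omega)$ operations~\cite{KeGe85}. As $E\subset H$,
  the pivot columns are those of $E$, and the other columns hold the
  normal forms of the other monomials in $H$. These include
  $\mu_1,\dots,\mu_s$, so we obtain~$\cG$.
\end{proof}

\section{Coefficient size and bad primes}\label{sec:primes}

From now on, $\cF$ is as in Theorem~\ref{thm:main}, and the notation of
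the previous section refers to $\K=\Q$. The bounds we need here enter
the running time only through their logarithms, so crude ones suffice.
We use Hermann's theorem~\cite{Hermann26}, in the form proved
in~\cite[Appendix]{MaMe82}: any $g\in I$ can be written as
$\sum_j w_jf_j$, with $w_j\in\Q[x,y]$ of degree at most
$\deg(g)+(td)^4$. Set
\[
  D=d^2+(td)^4,\qquad N=(D+d+1)^2,\qquad B=\lceil N(h+\log N)\rceil .
\]

\begin{proposition}\label{prop:primes}
  We have $b\le B$, and there is a nonzero integer $\Delta$ of height at
  most $B$ with the following property. If $p$ is a prime not dividing
  $\Delta$, then $p$ divides no denominator in $\cG$. For all $k\ge1$,
  with $R_k=\Z/p^k\Z$, the families $\cF$ and $\cG$ generate the same
  ideal $I_k$ of $R_k[x,y]$, and
  \begin{equation}\label{eq:sum}
    R_k[x,y]=I_k\oplus R_k[x,y]_E .
  \end{equation}
  In particular, $\cG\bmod p$ is the Gr\"obner basis of $\cF\bmod p$.
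\end{proposition}
\begin{proof}
  For each $i$, consider the linear system
  \[
    w_1f_1+\dots+w_tf_t+r=\mu_i,
  \]
  in the coefficients of polynomials $w_j$ of degree at most $D$ and of
  $r\in\Q[x,y]_E$. It is consistent by Hermann's theorem, because
  $\deg(g_i)\le\delta\le d^2$, and every solution has $r=\mu_i-g_i$. Its
  matrix does not depend on $i$, has at most $N$ rows, and has integer
  entries of absolute value at most $e^h$. Let $\Delta$ be a nonzero
  minor of maximal size. By Cramer's rule, each system has a solution
  whose nonzero entries are, up to sign, minors of the augmented matrix
  divided by $\Delta$. All these minors are at most $(Ne^h)^N\le e^B$ in
  absolute value. This bounds $b$ and $\Delta$.

  Suppose that $p$ does not divide $\Delta$. Then the $g_i$'s and their
  cofactors $w_j$ have coefficients in the localization $\Z_{(p)}$.
  Division by the monic polynomials $g_i$ introduces no denominator.
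  Hence $\cF$ and $\cG$ generate the same ideal of $\Z_{(p)}[x,y]$, and
  this ring is the sum of that ideal and $\Z_{(p)}[x,y]_E$. The sum is
  direct, since it is so over $\Q$. Reduction modulo $p^k$
  gives~\eqref{eq:sum}. The last claim follows from the case $k=1$,
  since every monomial outside $E$ is a multiple of some $\mu_i$.
\end{proof}

\section{Lifting by squaring}\label{sec:lift}

Suppose $\delta\ge1$, and fix a prime $p$ not dividing $\Delta$ and a
power of two $k$. Given $\cG\bmod p^k$, we now compute
$\cG\bmod p^{2k}$. We write $R=\Z/p^{2k}\Z$.

\subsection{Squares of approximate generators}

By Lemma~\ref{lem:shape}, $g_i=c_i\gamma_i$, with $c_i\in\Q[x]$ monic of
degree $m_i$ and $\gamma_i$ monic of degree $n_i$ in $y$. Since $c_i$ is
monic, both factors have coefficients in $\Z_{(p)}$, and we find them
modulo $p^k$ from $g_i\bmod p^k$ by one division. Represent their
coefficients by integers in $\{0,\dots,p^k-1\}$ to obtain
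$\tilde c_i,\tilde\gamma_i\in R[x,y]$, and put
\[
  C_i=\tilde c_i^{\,2},\qquad \Gamma_i=\tilde\gamma_i^{\,2}.
\]
Note that $C_1=\Gamma_s=1$. We have
$\tilde c_i\tilde\gamma_i=g_i+p^k\varepsilon_i$ for some
$\varepsilon_i\in R[x,y]$, and $p^{2k}=0$ in $R$. Therefore
\begin{equation}\label{eq:square}
  C_i\Gamma_i=g_i\,(g_i+2p^k\varepsilon_i)\in I_{2k}.
\end{equation}
So we know some elements of $I_{2k}$ exactly, with leading monomials
$\mu_i^2$. They need not form a Gr\"obner basis; we only divide by them.

\subsection{Dividing by a few squares}

To make this division fast, we keep only logarithmically many of the
squares. This selection is a variant of the \emph{shell} of a staircase,
from~\cite{HyMeScSt19,ScStNewton}. Let $J=1+\lfloor\log_2n_1\rfloor$.
For $0\le j\le J$, let $i_j$ be the least index with $n_{i_j}<2^j$. The
set $S=\{i_0,\dots,i_J\}$ contains $i_0=s$ and $i_J=1$. Let $W$ be the
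set of monomials that are divisible by no $\mu_i^2$ with $i\in S$. They
all have $x$-degree less than $2m_s$ and $y$-degree less than $2n_1$.

\begin{lemma}\label{lem:W}
  The set $W$ contains $E$ and $\mu_1,\dots,\mu_s$, and
  $|W|\le4\delta J$.
\end{lemma}
\begin{proof}
  A multiple of $\mu_i^2$ has $\mu_i$ as a proper divisor, so it is
  neither standard nor one of $\mu_1,\dots,\mu_s$. Next,
  $2^jm_{i_j}\le\delta$: either $i_j=1$ and $m_{i_j}=0$, or
  $n_{i_j-1}\ge2^j$ and Lemma~\ref{lem:shape} applies. If
  $x^\alpha y^\beta\in W$ and $2^{j+1}-2\le\beta<2^{j+2}-2$, then
  $\beta\ge2n_{i_j}$, so $\alpha<2m_{i_j}$. This range of $\beta$ thus
  contributes at most $2^{j+2}m_{i_j}\le4\delta$ monomials, and the
  ranges for $0\le j<J$ cover all $\beta<2n_1$.
\end{proof}

For $i\in S$, define an $R$-linear map on $R[x,y]$ by
\[
  \rho_i(v)=(v\rem C_i)+C_i\cdot\bigl((v\quo C_i)\rem(C_s,\Gamma_i)\bigr).
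\]
Let $\rho$ be the result of applying these maps in turn, by increasing
$i\in S$. The first one is $\rho_1(v)=v\rem(C_s,\Gamma_1)$.

\begin{lemma}\label{lem:rho}
  Let $v$ be in $R[x,y]$.
  \begin{enumerate}[label=(\roman*)]
  \item $v-\rho(v)$ is in $I_{2k}$, and $\rho(v)$ is in $R[x,y]_W$.
  \item If $v\equiv z$ modulo $\langle C_s,\Gamma_1\rangle$, with
    $z\in R[x,y]_W$, then $\rho(v)=z$.
  \item If $\deg_x(v)\le2m_s+d$ and $\deg_y(v)\le3d$, computing
    $\rho(v)$ takes $\softO(d(d+m_s))$ operations in $R$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) The difference $v-\rho_i(v)$ lies in
  $\langle C_s,C_i\Gamma_i\rangle$, hence in $I_{2k}$
  by~\eqref{eq:square}. For $\beta\ge2n_i$, the map $\rho_i$ replaces
  the coefficient of $y^\beta$ by its remainder modulo $C_i$, which has
  degree less than $2m_i$. As the $n_i$'s decrease, the later maps only
  take further remainders of this coefficient. So no multiple of
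  $\mu_i^2$ appears in $\rho(v)$.

  (ii) We have $\rho_1(v)=z$ by uniqueness of the remainder. For
  $i\in S$, the quotient $z\quo C_i$ has $y$-degree less than $2n_i$ and
  $x$-degree less than $2m_s$, so $\rho_i(z)=z$.

  (iii) There are $O(\log d)$ maps to apply. The output of each has
  $x$-degree less than $4m_s$ and $y$-degree less than $2n_1\le2d$.
\end{proof}

\subsection{The lifting step}

Let $L=|W\setminus E|\in\softO(\delta)$. For $1\le\ell\le L$ and
$1\le j\le t$, choose a polynomial $w_{\ell,j}$ of $x$-degree less than
$2m_s$ and $y$-degree less than $2n_1$, all coefficients being
independent and uniform in $\{0,\dots,p-1\}$. The same choice serves for
all $k$. Put
\[
  z_\ell=\rho(w_{\ell,1}f_1+\dots+w_{\ell,t}f_t),
\]
and let $Z\in R^{L\times L}$ be the matrix whose $\ell$th column lists
the coefficients of $z_\ell$ on $W\setminus E$. Modulo $p$, the
polynomials $C_i$ and $\Gamma_i$ do not depend on $k$, and so neither
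does $Z$.

\begin{proposition}\label{prop:lift}
  The matrix $Z$ is invertible modulo $p$ with probability at least
  $1-1/(p-1)$. In this case, one can compute $\cG\bmod p^{2k}$ from
  $\cG\bmod p^k$ and $\cF\bmod p^{2k}$ using
  \[
    \softO\bigl(\delta^\omega\log p+(t\delta d(d+m_s)+s\delta^2)\,k\log p\bigr)
  \]
  bit operations.
\end{proposition}
\begin{proof}
  Let $\varphi$ be the linear map that sends a tuple $(w_1,\dots,w_t)$
  over $R$, within the degree bounds above, to the coefficients of
  $\rho(\sum_jw_jf_j)$ on $W\setminus E$. We claim that $\varphi$ is
  onto. Take $\mu\in W\setminus E$. By~\eqref{eq:sum}, $I_{2k}$ contains
  a polynomial $z\in\mu+R[x,y]_E$. Write $z=\sum_jw_jf_j$, and replace
  each $w_j$ by $w_j\rem(C_s,\Gamma_1)$. The new tuple satisfies the
  degree bounds, and $\rho(\sum_jw_jf_j)=z$ by Lemma~\ref{lem:rho}(ii).
  Its image under $\varphi$ is the unit vector of index $\mu$, which
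  proves the claim. It follows that the columns of $Z\bmod p$ are
  independent and uniform in $\F_p^L$. The $\ell$th one lies in the span
  of the previous ones with probability at most $p^{\ell-1-L}$, and
  these bounds add up to less than $1/(p-1)$.

  Suppose that $Z$ is invertible modulo $p$, hence over $R$. For each
  $i$, let $\xi\in R^L$ be such that $Z\xi$ is the unit vector of index
  $\mu_i$. By Lemma~\ref{lem:rho}(i), the polynomial
  $\sum_\ell\xi_\ell z_\ell$ lies both in $I_{2k}$ and in
  $\mu_i+R[x,y]_E$. So does $g_i\bmod p^{2k}$, and the two are equal
  because the sum~\eqref{eq:sum} is direct.

  By Lemma~\ref{lem:rho}(iii), all $z_\ell$ together cost
  $\softO(t\delta d(d+m_s))$ operations in $R$. Inverting $Z\bmod p$
  takes $\softO(\delta^\omega)$ operations in $\F_p$. The $s$ systems
  are then solved by the usual recursive form of $p$-adic linear
  solving~\cite{MoCa79,Dixon82}. To solve $Z\xi=v$ modulo $p$, use the
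  inverse. To solve it modulo $p^{2\kappa}$, find a solution $\xi'$
  modulo $p^\kappa$, solve $Z\xi''=(v-Z\xi')/p^\kappa$ modulo
  $p^\kappa$, and return $\xi'+p^\kappa\xi''$. Each of the
  $O(\log(2k))$ levels of this recursion takes
  $\softO(\delta^2k\log p)$ bit operations, and so does forming
  $\sum_\ell\xi_\ell z_\ell$.
\end{proof}

\section{Main algorithm}\label{sec:main}

\subsection{Overview}

We use the model of~\cite{ScSt} for random choices: a uniform integer in
$\{0,\dots,T\}$, or a uniform prime in $(T,2T]$, costs $\softO(\log T)$
bit operations. The algorithm lifts modulo powers of one prime $p$, and
tests its guesses modulo a second prime $q$.

Rational reconstruction modulo $p^k$ looks, for each coefficient, for a
fraction congruent to it whose numerator and denominator are less than
$\sqrt{p^k/2}$ in absolute value. There is at most one such fraction. If
there is one for every coefficient, we call the resulting family the
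\emph{candidate} at precision $k$. The algorithm reports failure if one
of its other steps cannot be carried out.

\begin{algorithm}[ht]
  \caption{\textsc{GroebnerBasis}$(\cF,P)$}
  \begin{algorithmic}[1]
    \State $T\gets11\cdot2^{\lceil P\rceil}B^2$
    \State choose primes $p,q$ in $(T,2T]$, uniformly and independently
    \State compute the Gr\"obner bases $\cG_1$ of $\cF\bmod p$ and
      $\cG'$ of $\cF\bmod q$ (Proposition~\ref{prop:field})
    \State {\bf if} $\cG_1=(1)$ {\bf then return} $(1)$
    \State choose the polynomials $w_{\ell,j}$; $k\gets1$
    \Repeat
      \State compute $\cG_{2k}$ from $\cG_k$ and $\cF\bmod p^{2k}$
        (Proposition~\ref{prop:lift}); $k\gets2k$
      \If{$\cG_k$ yields a candidate that reduces to $\cG'$ modulo $q$}
        \State \Return this candidate
      \EndIf
    \Until{$p^k>2e^{2B}$}
    \State report failure
  \end{algorithmic}
\end{algorithm}

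\subsection{Analysis}

\begin{theorem}\label{thm:precise}
  Let $t$ and $P>0$ be arbitrary, and set $\Lambda=P+\log(tdh)$. With
  probability at least $1-1/2^P$, the algorithm returns $\cG$ after a
  number of bit operations softly linear in
  \[
    td^2h+(t^\omega d^{\omega+1}+\delta^\omega)\Lambda
    +\bigl(t\delta d(d+m_s)+s\delta^2\bigr)(b+\Lambda).
  \]
\end{theorem}
\begin{proof}
  \emph{Correctness.} Suppose that $p$ does not divide $\Delta$; note
  that $p>d$. Then $\cG_1=\cG\bmod p$ by Proposition~\ref{prop:primes},
  which settles the case $\delta=0$. For $\delta\ge1$, suppose also that
  $Z$ is invertible modulo $p$. Then $\cG_k=\cG\bmod p^k$ throughout the
  loop, and the candidate is $\cG$ as soon as $p^k>2e^{2b}$. Since
  $b\le B$, the loop allows this precision.

  Wrong candidates can thus occur only when $p^k\le2e^{2b}$, which
  forces $k\le B$. In such a candidate, some coefficient $\eta/\theta$
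  differs from the corresponding coefficient $\eta_0/\theta_0$ of $\cG$,
  and all four integers are at most $e^b$ in absolute value. The
  candidate agrees with $\cG$ modulo $q$ only if $q$ divides the nonzero
  integer $\eta\theta_0-\theta\eta_0$, which has height at most $3B$.
  Let $\Delta'$ be the product of one such integer for each wrong
  candidate. It depends only on $\cG$ and $p$, and has height at most
  $3B^2$. If $q$ does not divide $\Delta\Delta'$, then
  $\cG'=\cG\bmod q$, every wrong candidate is rejected, and $\cG$ is
  accepted.

  \smallskip\noindent\emph{Probability.} As $T\ge21$, the interval
  $(T,2T]$ contains at least $T/(2\log T)$ primes~\cite{RoSc62}. A
  nonzero integer of height at most $A$ is divisible by at most
  $A/\log T$ of them, hence by a random one with probability at most
  $2A/T$. The three conditions on $p$, $Z$ and $q$ therefore all hold,
  except with probability at most
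  \[
    \frac{2B}{T}+\frac1{p-1}+\frac{2(B+3B^2)}{T}
    \le\frac{11B^2}{T}\le\frac1{2^P}.
  \]

  \smallskip\noindent\emph{Complexity.} Assume that these conditions
  hold. Both $\log p$ and $\log q$ are in $O(\Lambda)$, so
  Proposition~\ref{prop:field} gives $\cG_1$ and $\cG'$ in
  $\softO(td^2h+(t^\omega d^{\omega+1}+\delta^\omega)\Lambda)$ bit
  operations. The loop ends at the latest when $p^k$ first exceeds
  $2e^{2b}$. Hence it runs $O(\log B)=O(\log(tdh))$ times, always with
  $k\log p\in O(b+\Lambda)$. In one iteration, reducing $\cF$ takes
  $\softO(td^2(h+b+\Lambda))$ bit operations, the lifting step has the
  cost in Proposition~\ref{prop:lift}, and reconstructing and testing
  the $O(s\delta)$ coefficients takes $\softO(s\delta(b+\Lambda))$.
  Drawing the $\softO(t\delta dm_s)$ coefficients of the $w_{\ell,j}$
  is within the same bounds. The sum of these costs is as claimed.
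\end{proof}

This bound is at most the one for variable $t$ and $P$
in~\cite[Section~5.2]{ScSt}. When $t$ and $P$ are fixed,
$\Lambda\in O(\log d+\log h)$, and the inequalities $m_s\le\delta$ and
$s\le d+1$ of Lemma~\ref{lem:shape} turn Theorem~\ref{thm:precise} into
Theorem~\ref{thm:main}.

\end{document}
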